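\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{{}^t}
\newcommand{\eps}{\varepsilon}

\title{Motives of quadric bundles and of their relative Fano schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
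We compute the relative Chow motive of the scheme of linear subspaces of any given dimension in the fibres of a quadric bundle. We assume only that the base is smooth and that this scheme is smooth of the expected dimension. The motive is an explicit sum of Prym motives attached to components of the corank strata. This gives a relative Chow--K\"unneth decomposition and all the terms of the decomposition theorem. We determine exactly which odd primes must be inverted: they are the divisors of the degrees of certain symmetric determinantal varieties. Murre's conjectures I, II and III follow over every surface and over $\PP^3$. The case of odd-dimensional quadric bundles over a surface, with smooth discriminant and rational coefficients, is a theorem of Bouali \cite{Bo}.
\end{abstract}

\section{Introduction}

Varieties are quasi-projective over $\C$. Chow groups and motives have coefficients in a ring $\Lambda$ with $\mathbb Z[1/2]\subset\Lambda\subset\Q$. Sheaves and cohomology have rational coefficients unless another ring is shown.

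Bouali \cite{Bo} decomposed the motive of an odd-dimensional quadric bundle over a surface, with smooth discriminant, into twists of the motive of the base and one Prym motive. We remove the restrictions on the dimension of the base, the parity and the discriminant, and we treat linear subspaces of all dimensions at once. We begin with the notions needed to state the result.

\begin{df}[\cite{Mu2}]
Let $\Lambda=\Q$ and let $Y$ be smooth and projective. A \emph{Chow--K\"unneth decomposition} of $Y$ is a family of orthogonal projectors $p_i$ of $h(Y)$, with sum $1$, lifting the K\"unneth projectors. Murre's conjectures are the following.
\begin{itemize}
\item[I.] Such a decomposition exists.
\item[II.] $p_i$ acts as zero on $\CH^l(Y)$ unless $l\le i\le 2l$.
\item[III.] The kernel of $p_{2l}$ on $\CH^l(Y)$ is $\CH^l(Y)_{\hom}$.
\item[IV.] The subgroups $\ker p_{2l}\cap\dots\cap\ker p_{2l-\nu+1}$ of $\CH^l(Y)$ do not depend on the decomposition.
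\end{itemize}
We say that $Y$ satisfies I--III if some decomposition satisfies II and III.
\end{df}

We use the relative Chow motives of Corti and Hanamura \cite{CH}. If $Y$ and $Y'$ are smooth varieties, projective over $S$, then
\[
\Hom\bigl(h(Y/S)(-a),h(Y'/S)\bigr)=\CH_{\dim Y'-a}(Y\times_SY').
\]
Composition is defined by the refined Gysin map of the diagonal of the middle factor, and commutes with \'etale base change. There is a realization functor sending $h(Y/S)$ to $Rg_*\Q$, where $g:Y\to S$. If $S$ is projective, relative motives give absolute ones. A \emph{relative Chow--K\"unneth decomposition} is a decomposition of $h(Y/S)$ into summands with realizations ${}^pR^ig_*\Q[-i]$.

Let $S$ be smooth and connected of dimension $d$. Let $q$ be a quadratic form, with values in a line bundle, on a vector bundle $E$ of rank $N$ over $S$. Denote its discriminant locus by $D$. Fix $1\le k\le N$, and let
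\[
f:F=F_k\longrightarrow S
\]
be the scheme of $k$-dimensional isotropic subspaces of the fibres of $E$. Thus $F_1=X\subset\PP(E)$ is the quadric bundle, and $F_k$ is its relative Fano scheme of $(k-1)$-planes. Our only hypothesis, in force throughout, is
\begin{equation}\tag{H}
F\text{ is smooth of pure dimension }n=d+k(N-k)-\tbinom{k+1}2 .
\end{equation}
Flatness is not required. For $k=1$, (H) says that $X$ is a smooth divisor.

\begin{df}
Let $Z\subset S$ be closed and irreducible. Let $c$ be the corank of $q$ at its generic point, and put $j=\min(c,k)$. We call $Z$ \emph{relevant} if
\[
\codim Z=\mu(j,c):=jc-\tbinom j2,\qquad 2k\le N+c,\qquad\text{and}\qquad c=0\ \text{ or }\ c\equiv N \bmod 2 .
\]
\end{df}

We will see that $\mu(j,c)$ is the smallest codimension allowed by (H), so that only finitely many $Z$ are relevant. Write $\OG(l,r)$ for the variety of all isotropic $l$-dimensional subspaces of a nondegenerate quadratic space of dimension $r$. To a relevant $Z$ we attach the following data.
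\begin{itemize}
\item The integer $a_Z=j(N+c-2k)/2$.
\item The quadratic character $\eps_Z$ by which the absolute Galois group of $\C(Z)$ permutes the two families of maximal isotropic subspaces. If there is only one family, that is if $c=N$ or $N-c$ is odd, then $\eps_Z=1$.
\item The variety $\OG_Z=\OG(k-j,N-c)$, and the dimensions $b_i^\pm(Z)$ of the $\pm1$-eigenspaces of a reflection on $H^{2i}(\OG_Z)$. If $c\ge k$, then $\OG_Z$ is a point, $b_0^+(Z)=1$ and the other numbers vanish.
\item The degree $\delta_Z$ of the cone of symmetric $c\times c$ matrices of rank at most $j$. By \cite{HT},
\[
\delta_Z=\prod_{i=0}^{c-j-1}\binom{c+i}{c-j-i}\Big/\binom{2i+1}{i}.
\]
It equals $1$ if $c\le k$, and $2^{c-1}$ if $j=1$.
\end{itemize}

\begin{df}\label{def:prym}
Let $\chi$ be a character of the absolute Galois group of $\C(Z)$ with values in $\{\pm1\}$. Let $\tilde Z$ be a smooth variety, projective over $Z$, whose function field is the extension of degree $1$ or $2$ defined by $\chi$. A \emph{Prym motive} $P(Z,\chi)$ is a relative motive $(\tilde Z,p)$ such that
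\begin{enumerate}[(i)]
\item its endomorphism ring is $\Lambda$;
\item over the generic point of $Z$ one has $p=1$ if $\chi=1$, and $p=(1-\tau)/2$ otherwise, where $\tau$ is the involution.
\end{enumerate}
\end{df}

A Prym motive is unique up to isomorphism if it exists. Indeed, the graph of a birational map between two choices of $\tilde Z$ gives morphisms in both directions. Their composites are scalars by (i), and these scalars are $1$ by (ii). We have $P(S,1)=h(S/S)$. If $\chi\neq1$ and $\tilde Z$ can be chosen finite over $Z$, we get the usual Prym motive $(\tilde Z,(1-\tau)/2)$.

We can now state our result.

\begin{thm}\label{main}
Assume \textup{(H)}.
\begin{enumerate}[(1)]
\item Suppose that $\delta_Z$ is invertible in $\Lambda$ for every relevant $Z$. Then the Prym motives occurring below exist, and
\begin{equation}\label{formula}
h(F/S)\simeq\bigoplus_{Z\ \mathrm{relevant}}\ \bigoplus_{i\ge0}
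\Bigl(P(Z,\eps_Z^{\,j})^{\oplus b_i^+(Z)}\oplus P(Z,\eps_Z^{\,j+1})^{\oplus b_i^-(Z)}\Bigr)(-a_Z-i).
\end{equation}
The realization of $P(Z,\chi)$ is $\IC_Z(\chi)[-\dim Z]$. In particular \eqref{formula} lifts the decomposition of $Rf_*\Q$ into shifted simple perverse sheaves, and $f$ has a relative Chow--K\"unneth decomposition.
\item Conversely, if \eqref{formula} holds with coefficients in $\Lambda$, then all the $\delta_Z$ are invertible in $\Lambda$.
\item Let $S$ be projective and $\Lambda=\Q$. Then $F$ satisfies I--III in each of the following cases:
\begin{enumerate}[(a)]
\item $d\le2$;
\item $d=3$, $S$ satisfies I--III, and either $N$ is odd or $S\setminus D$ is affine;
\item $S=\PP^3$.
\end{enumerate}
\item Let $S$ be a projective surface, $N\ge3$ odd and $\Lambda=\Q$. If $h(S)$ is finite-dimensional, then $F$ satisfies IV. For $k=1$, conjecture IV holds for $X$ if and only if it holds for $S$.
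\end{enumerate}
\end{thm}

\begin{ex}
\begin{enumerate}[1.]
\item For $k=1$ one can always take $\Lambda=\mathbb Z[1/2]$, and
\begin{equation}\label{kone}
h(X/S)\simeq\bigoplus_{i=0}^{N-2}h(S/S)(-i)\oplus\bigoplus_{c\equiv N\,(2)}\ \bigoplus_ZP(Z,\eps_Z)\bigl(1-\tfrac{N+c}2\bigr),
\end{equation}
where $Z$ runs over the closures of the components of codimension $c$ of the corank $c$ stratum. For $d=2$, $N$ odd and $D$ smooth, this is the decomposition of \cite{Bo}. Closed formulas for the projectors are given in Proposition \ref{explicit}.
\item Consider lines on quadric surfaces, so that $k=2$ and $N=4$. The base contributes $\bigl(h(S/S)\oplus P(S,\eps_S)\bigr)\otimes h(\PP^1)$. Each component of the corank $2$ stratum contributes $P(Z,1)(-2)$. Each component of codimension $7$ of the corank $4$ stratum contributes $P(Z,1)(-4)$, and has $\delta_Z=10$.
\item Let $S$ be the space of traceless symmetric matrices of size $k+1$. Then $F_k$ is a vector bundle over $\PP^k$, and the origin is relevant with $\delta_Z=k+1$. So every odd prime is needed in some example.
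\end{enumerate}
\end{ex}

\begin{rem}
Bouali's theorem extends work of Beauville \cite{Be} and of Nagel and Saito \cite{NS}. The closest other results that we know of have rational coefficients. For flat quadric bundles, cases (3a) and (3b) with $N$ odd are essentially due to Vial \cite{Vi}, who works with absolute motives and also treats even $N$ over a surface. Cavicchi, D\'eglise and Nagel \cite{CDN} proved the existence of a motivic decomposition for $k=1$ when the bundle is generic or $D$ has normal crossings. They use Wildeshaus's intermediate extensions \cite{Wi}, of which Definition \ref{def:prym} is an elementary variant. Nagel \cite{Na} computed $Rf_*\Q$ for generic quadric bundles, and observed that further supports appear for diagonal ones. Ji and Suzuki \cite{JS} computed the absolute motive of $F_k$ for all $k$ when $S$ is a curve. Derived categories of relative Fano schemes are studied in \cite{Ku,Sh}. For $k\ge2$ over a base of arbitrary dimension we know of no earlier formula, even for $Rf_*\Q$.
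\end{rem}

The proof rests on the refined intersection forms of de Cataldo and Migliorini \cite{dCM1,dCM2}. That such forms also govern the choice of coefficients is an idea of \cite{JMW}. The steps are:
\begin{itemize}
\item We compute the intersection form on the Chow groups of the fibre over every point of $S$.
\item We show that a correspondence acting as zero modulo the radicals of these forms is nilpotent.
\item We lift projectors and identify their images with Prym motives.
\item We decompose the absolute Prym motives of small dimension.
\end{itemize}

Section 2 introduces the forms, states their value and relates them to $Rf_*\Q$. Section 3 proves parts (1) and (2) of the theorem, and Section 4 proves (3) and (4). The computation of the forms, which is the main point, is carried out in the Appendix.

\section{Relative Chow--K\"unneth decomposition I}

In this section $Z\subset S$ is any closed irreducible subset. Let $e$ be its codimension, $z$ its generic point, $\bar z$ a geometric point over $z$, $c$ the corank at $z$ and $j=\min(c,k)$. The fibre $F_{\bar z}$ is nonempty if and only if $2k\le N+c$.

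A \emph{neighbourhood} of $\bar z$ will be an \'etale neighbourhood $S'$ in which the preimage $Z'$ of $Z$ is smooth and connected. We shrink it freely. We can trivialize the bundles, split off a nondegenerate subbundle of rank $N-c$, diagonalize it and extract square roots. Thus on $S'$
\[
(E,q)=(K\otimes\mathcal O,q_K)\perp (W_{N-c}\otimes\mathcal O),
\]
where $K=\C^c$, the form $q_K$ vanishes on $Z'$, and $W_r$ denotes $\C^r$ with the standard form. For $l\le k$ and $r\le N-c$, let $F_{l,r}\to S'$ be the scheme of isotropic $l$-dimensional subspaces for $q_K\perp W_r$. Then $F_{S'}=F_{k,N-c}$, and the group $O(W_r)$ acts on $F_{l,r}$ over $S'$. The tautological subbundle of any Grassmannian is denoted by $\mathcal U$.

The following lemma uses the usual smoothness criterion for Fano schemes; compare \cite{Ku}.

\begin{lem}\label{smooth}
Assume $2k\le N+c$. Let $\nu$ be the normal space to $Z'$ at a closed point $s$.
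\begin{enumerate}[(i)]
\item For every $A\subset K$ of dimension at most $j$, the map $dq_K:\nu\to\Sym^2A^*$ is surjective.
\item The kernel of the dual map $\Sym^2K\to\nu^*$ contains no nonzero tensor of rank at most $j$. In particular $e\ge\mu(j,c)$.
\item After shrinking $S'$, all the $F_{l,r}$ are smooth of the expected dimension.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme $F_{l,r}$ is the zero locus of a section of $\Sym^2\mathcal U^*$. At a point $(s,U)$, the image of its derivative along the Grassmannian consists of the quadratic forms on $U$ that vanish on $U\cap K$. So the section is transverse to zero at $(s,U)$ if and only if $\nu\to\Sym^2(U\cap K)^*$ is onto.

Every $j$-dimensional $A\subset K$ equals $U\cap K$ for some $U\in F_s$. Hence (H) gives (i), and (i) gives (iii) by properness. The first assertion of (ii) is dual to (i). The second follows because the cone of tensors of rank at most $j$ has dimension $j(c-j)+\binom{j+1}2=\mu(j,c)$.
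\end{proof}

By (ii), a relevant $Z$ is the closure of an irreducible component of a corank stratum. So there are finitely many.

\begin{df}
Let $Y$ be a smooth equidimensional variety, projective over $S$ or over a neighbourhood of $\bar z$. Put $A_z(Y)=\CH_*(Y_{\bar z})$, and give $\CH_b$ the \emph{degree} $\dim Y-\dim Z-2b$. Elements $x,y\in A_z(Y)$ spread out to relative correspondences from $Z'$ to $Y_{S'}$. We let $\langle x,y\rangle\in\Lambda$ be the coefficient of $[Z']$ in $\tr y\circ x\in\CH_*(Z')$. We denote by $\bar A_z(Y)$ the quotient of $A_z(Y)$ by the radical of this form.
\end{df}

In other words, $\langle x,y\rangle$ is the degree over $Z'$ of the refined intersection of $x$ and $y$ in $Y_{S'}$. The form is symmetric and pairs degree $w$ with degree $-w$. It is Galois invariant if $Y$ is defined over $S$. Relative correspondences act on $A_z$, and $\langle\alpha_*x,y\rangle=\langle x,\tr\alpha_*y\rangle$. Hence they also act on the torsion-free modules $\bar A_z$. For a summand $M=(F,p)$ we put $A_z(M)=p_*A_z(F)$ and $\bar A_z(M)=p_*\bar A_z(F)$.

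The connected group $SO(W_r)$ acts trivially on Chow groups. So for $r>0$ all reflections of $W_r$ induce the same involution of $A_z(F_{l,r})$, which we denote by $\sigma$.

\begin{lem}\label{cells}
Let $s\in Z'$ be a closed point.
\begin{enumerate}[(i)]
\item We have $F_{Z'}=Z'\times F_s$, and $F_s$ is paved by affine spaces. Hence $A_z(F)=H_*(F_s,\Lambda)$ is free, and $\CH_*(F_{\bar z}\times_{\bar z} F_{\bar z})=A_z(F)\otimes A_z(F)$.
\item Over any finite extension of $\C(Z)$, the Chow groups of $F_z$ and of its square are the Galois invariants of these modules.
\item If $Z$ is relevant, a Galois automorphism $\gamma$ acts on $A_z(F)$ as $1$ if $\eps_Z(\gamma)=1$, and as $\sigma$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
A subspace $U\subset K\oplus W_{N-c}$ is isotropic for $q_s$ if and only if its image in $W_{N-c}$ is isotropic. The locus where $\dim U\cap K=a$ is therefore a vector bundle over $\Gr(a,K)\times\OG(k-a,N-c)$. The Bruhat cells give a paving; see also \cite{AC}. The rest of (i) follows from \cite[Examples 1.9.1 and 19.1.11]{Fu}.

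Diagonalize $q_z$ over $\C(Z)$, with nonzero entries $t_1,\dots,t_{N-c}$. The paving is defined over the field generated by the $\sqrt{t_i}$. This is a Galois extension whose degree is a power of $2$, so the transfer gives (ii). The automorphism $\gamma$ acts on $A_z(F)$ like the orthogonal diagonal matrix with entries $\gamma(\sqrt{t_i})/\sqrt{t_i}$. For $N-c$ even its determinant is $\eps_Z(\gamma)$. For $c=0$ and $N$ odd, $\sigma$ acts like the scalar matrix $-1$, hence trivially. This proves (iii).
\end{proof}

The next statement is proved in the Appendix.

\begin{prop}\label{form}
If $Z$ is not relevant, then $\bar A_z(F)=0$. If $Z$ is relevant, then
\[
\bar A_z(F)\simeq H^*(\OG_Z,\Lambda),
\]
with $H^{2i}$ in degree $2i-\dim\OG_Z$. When $c<N$, the involution $\sigma$ corresponds to $(-1)^j$ times the action of a reflection. The form on $\bar A_z(F)$ is perfect if and only if $\delta_Z$ is invertible in $\Lambda$.
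\end{prop}

Together with the following proposition, it determines $Rf_*\Q$.

\begin{prop}\label{real}
Let $M=(F,p)$, and let $\mathcal M$ be the corresponding summand of $Rf_*\Q[n]$.
\begin{enumerate}[(i)]
\item The part of ${}^p\mathcal H^w(\mathcal M)$ with strict support $Z$ is the intersection complex of the Galois module $\bar A_z(M)^w\otimes\Q$.
\item Suppose that $\mathcal M=\IC_{Z_1}(\chi)[-w]$ with $\chi$ of rank one. If $Z=Z_1$, then $A_z(M)=\bar A_z(M)$ has rank one and degree $w$. Otherwise $A_z(M)$ is concentrated in degrees greater than $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\iota:Z'\to S'$ be the inclusion. By base change and duality, the cohomology sheaves of $\iota^!Rf_*\Q[n]$ and $\iota^*Rf_*\Q[n]$ are the constant sheaves $H_*(F_s)$ and $H^*(F_s)$. In the first, $H_{2b}(F_s)$ has cohomological degree $n-2\dim Z-2b$.

Let $x,y\in A_z(F)$. By adjunction, the realization of $x$ is the section $[x]$ of the first sheaf, and that of $\tr y$ is the linear form $[y]$ on the second. Realization respects composition, so $\langle x,y\rangle$ is the value of $[y]$ on the image of $[x]$ under $\iota^!\to\iota^*$. By Lemma \ref{cells}(i), it follows that $A_z(M)^w\otimes\Q$ is the stalk of $\mathcal H^{w-\dim Z}(\iota^!\mathcal M)$, and that $\bar A_z(M)^w\otimes\Q$ is its image in the stalk of $\mathcal H^{w-\dim Z}(\iota^*\mathcal M)$. These identifications are natural in $S'$, so they carry the Galois action to the monodromy.

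By the decomposition theorem \cite{BBD}, $\mathcal M$ is a sum of shifted intersection complexes. Consider an intersection complex whose support strictly contains $Z$. Generically on $Z$, its $\iota^!$ lies in degrees $>-\dim Z$ and its $\iota^*$ in degrees $<-\dim Z$. If the support equals $Z$, then $\iota^!\to\iota^*$ is an isomorphism. If it does not contain $Z$, both vanish generically. This gives (i), and also (ii) since $A_z(M)$ is torsion-free.
\end{proof}

\section{Relative Chow--K\"unneth decomposition II}

Put $\mathcal A=\End h(F/S)=\CH_n(F\times_SF)$. For relevant $Z$, let $\mathcal E_Z$ be the ring of endomorphisms of $\bar A_z(F)$ that respect the grading and the Galois action. We study the homomorphism
\[
\rho:\mathcal A\longrightarrow\prod_{Z\ \mathrm{relevant}}\mathcal E_Z .
\]

\begin{thm}\label{nil}
Every element of $\ker\rho$ is nilpotent. If all the $\delta_Z$ are invertible in $\Lambda$, then $\rho$ is surjective.
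\end{thm}

The proof is an induction on supports, as in \cite{Bo} and in the arguments for Rost nilpotence \cite{VZ}. We say that $\beta\in\mathcal A$ is \emph{supported over} a closed set $T\subset S$ if it is the image of a class $\beta_T\in\CH_n(F_T\times_TF_T)$. If $z$ is a generic point of $T$, the restriction of $\beta_T$ to $\bar z$ is an element of degree $0$ of $A_z(F)\otimes A_z(F)$. We call it the \emph{tensor} of $\beta_T$ at $z$.

\begin{lem}\label{support}
Let $b=\sum x_i\otimes y_i$ be this tensor.
\begin{enumerate}[(i)]
\item For $x\in A_z(F)$ we have $\beta_*x=\sum\langle x,x_i\rangle y_i$.
\item If $\alpha,\alpha'\in\mathcal A$ and $(\tr\alpha_*\otimes\alpha'_*)b=0$, then $\alpha'\beta\alpha$ is supported over a closed subset of $T$ not containing $z$.
\item Every Galois invariant tensor of degree $0$ at $z$ comes from an element of $\mathcal A$ supported over the closure of $z$.
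\end{enumerate}
\end{lem}

\begin{proof}
On a small neighbourhood of $\bar z$ we have $\beta_T=\sum x_i\times_{Z'}y_i$, and thus $\beta=\sum y_i\circ\tr x_i$. Associativity gives (i).

Refined Gysin maps commute with proper push-forward, with flat pull-back and with each other \cite[Chapter 6]{Fu}. So the formula for composition defines a class $\alpha'\beta_T\alpha\in\CH_n(F_T\times_TF_T)$ lifting $\alpha'\beta\alpha$, and its tensor is $(\tr\alpha_*\otimes\alpha'_*)b$. If the tensor vanishes, the class vanishes over $z$ by Lemma \ref{cells}(ii). It then vanishes over an open neighbourhood of $z$ in $T$, and the localization sequence gives (ii).

For (iii), descend the tensor to $z$ by Lemma \ref{cells}(ii) and take its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Let $\rho(\alpha)=0$. By Proposition \ref{form}, $\alpha_*$ maps $A_z(F)$ into its radical for every point $z$ of $S$. Choose $T$ minimal among the closed sets over which some positive power $\beta$ of $\alpha$ is supported. Suppose that $T$ has a generic point $z$. By Lemma \ref{support}(i), $\beta_*$ kills the radical, so $\beta_*\alpha_*=0$ on $A_z(F)$. By (ii), the power $(\beta\alpha)\beta$ is supported over a smaller set. This is a contradiction, so $T$ is empty and $\beta=0$.

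Now let $Z$ be relevant with $\delta_Z$ invertible. The form is perfect, so $\mathcal E_Z$ is the module of invariant tensors of degree $0$ in $\bar A_z(F)^{\otimes2}$. These lift to invariant tensors in $A_z(F)^{\otimes2}$, because the Galois action factors through a group of order at most $2$. By Lemma \ref{support}, every element of $\mathcal E_Z$ is induced by a correspondence supported over $Z$. Such a correspondence has zero image in $\mathcal E_{Z_1}$ unless $Z_1\subset Z$. Surjectivity follows by induction on $\dim Z$.
\end{proof}

In the next two propositions the $\delta_Z$ are assumed invertible. We call a summand $M=(F,p)$ \emph{elementary of type} $(Z,\chi,w)$ if $\bar A_z(M)$ has rank one, degree $w$ and character $\chi$, and $\bar A_y(M)=0$ at all points $y\ne z$. By Proposition \ref{real}(i), $M$ then realizes to $\IC_Z(\chi)[-n-w]$. Since $\tr p$ is adjoint to $p$, the summand $\tr M=(F,\tr p)$ is elementary of type $(Z,\chi,-w)$.

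\begin{prop}\label{hom}
Let $M=(F,p)$ and $M_1=(F,p_1)$ be elementary, of types $(Z,\chi,w)$ and $(Z_1,\chi_1,w_1)$ with $w\le w_1$. Then $\rho$ is injective on $\Hom(M,M_1)$. In particular $\End M=\Lambda$, and $\Hom(M,M_1)=0$ if the types differ.
\end{prop}

\begin{proof}
Let $\beta=p_1\beta p$ satisfy $\rho(\beta)=0$. Let $T$ be a minimal closed set over which $\beta$ is supported. Suppose that $T$ has a generic point $y$, and let $b$ be the tensor of a lifting $\beta_T$ at $y$. The element
\[
b'=(\tr p_*\otimes p_{1*})b\in A_y(\tr M)\otimes A_y(M_1)
\]
has degree $0$. By Proposition \ref{real}(ii), this module lies in degrees greater than $w_1-w\ge0$, except when $y$ is the generic point of both $Z$ and $Z_1$. In the exceptional case it is $\bar A_z(\tr M)\otimes\bar A_z(M_1)$, and by Lemma \ref{support}(i) the tensor $b'$ represents the action of $\beta$ on $\bar A_z(F)$. So $b'=0$ in all cases. By Lemma \ref{support}(ii) this contradicts the minimality of $T$. Hence $\beta=0$.
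\end{proof}

\begin{prop}\label{prym}
If $M$ is elementary of type $(Z,\chi,w)$, then $P(Z,\chi)$ exists, and $M\simeq P(Z,\chi)(-a)$ with $2a=n-\dim Z+w$.
\end{prop}

\begin{proof}
Since the form is perfect, there are generators $x\in A_z(M)$ and $y\in A_z(\tr M)$ with $\langle x,y\rangle=1$. Both transform by $\chi$. Take $\tilde Z$ as in Definition \ref{def:prym}, and let $g\in\{1,2\}$ be its degree over $Z$. By Lemma \ref{cells}(ii), $x$ and $y$ are defined over $\C(\tilde Z)$. Taking closures and composing with $p$, we get morphisms
\[
\tilde x:h(\tilde Z/S)(-a)\to M,\qquad \tilde y:M\to h(\tilde Z/S)(-a).
\]
On a neighbourhood of $\bar z$, the variety $\tilde Z$ becomes $g$ disjoint copies of $Z'$. On the first copy these morphisms are $x$ and $\tr y$. On the second, if there is one, they are $-x$ and $-\tr y$. Thus $\tilde x\tilde y$ acts as $g$ on $\bar A_z(M)$, and $\tilde x\tilde y=g$ by Proposition \ref{hom}. Therefore $\tilde y\tilde x/g$ is a projector of $h(\tilde Z/S)$ with image $M(a)$. It satisfies condition (ii) of Definition \ref{def:prym} by the same local description, and condition (i) by Proposition \ref{hom}.
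\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
Assume that the $\delta_Z$ are invertible. Since $\Lambda$ is a principal ideal domain containing $1/2$, each $\bar A_z(F)$ has a basis of homogeneous Galois eigenvectors. These bases define orthogonal idempotents of $\prod\mathcal E_Z$ with sum $1$. Such a family lifts through a surjection with nil kernel. So by Theorem \ref{nil}, $h(F/S)$ is a direct sum of elementary motives.

By Proposition \ref{form} and Lemma \ref{cells}(iii), the summands attached to $Z$ in degree $2i-\dim\OG_Z$ consist of $b_i^+(Z)$ with character $\eps_Z^j$ and $b_i^-(Z)$ with character $\eps_Z^{j+1}$. The formula $\dim\OG(l,r)=l(r-l)-\binom{l+1}2$ gives
\[
n-\dim Z-\dim\OG_Z=j(N+c-2k)=2a_Z .
\]
Proposition \ref{prym} now yields \eqref{formula} and the realization of its terms. Grouping the summands of equal degree gives a relative Chow--K\"unneth decomposition.

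Conversely, assume \eqref{formula}. Let $Z$ be relevant and $b=\dim H^*(\OG_Z)$. On a neighbourhood of $\bar z$, the summands indexed by $Z$ become $b$ twists of $h(Z'/S')$. Their inclusions and projections give elements $x_1,\dots,x_b$ and $y_1,\dots,y_b$ of $A_z(F)$ such that $(\langle x_i,y_{i'}\rangle)$ is the identity matrix. As $\bar A_z(F)$ is free of rank $b$, its form is perfect. By Proposition \ref{form}, $\delta_Z$ is invertible.
\end{proof}

\begin{rem}
The prime $2$ cannot be avoided in general. For a conic bundle without a rational section, the generic fibre has no zero-cycle of odd degree. So $h(S/S)$ is not a summand of $h(X/S)$ with coefficients in $\mathbb Z_{(2)}$.
\end{rem}

\section{Consequences}

\subsection{Explicit projectors for quadric bundles}

Let $k=1$ and $N\ge2$, and put $\xi=c_1(\mathcal O_X(1))$. Consider the matrix $(f_*\xi^{i+i'})_{0\le i,i'\le N-2}$ over $\CH^*(S)$. Its entries are $0$ for $i+i'<N-2$ and $2$ for $i+i'=N-2$, so it is invertible. Its inverse gives classes $\eta_i\in\CH^{N-2-i}(X)$ such that $(f_*(\xi^i\eta_{i'}))$ is the identity matrix. The correspondences $p_{2i}=\xi^i\circ\tr\eta_i$ are then orthogonal projectors with images $h(S/S)(-i)$. Put $\pi=1-\sum p_{2i}$.

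Let $\Sigma$ be the set of relevant $Z$ with $c\equiv N\bmod 2$. For $Z\in\Sigma$, the maximal linear subspaces of $X_{\bar z}$ have dimension $m=(N+c)/2-1$. Let $\Pi$ be one of them. Put $\lambda=([\Pi]-\sigma[\Pi])/2$ if $c<N$, and $\lambda=[\Pi]$ if $c=N$. Let $\theta_Z$ be a cycle supported over $Z$ with tensor $(-1)^m2^{1-c}\lambda\otimes\lambda$, and set $u_Z=\pi\theta_Z\pi$. The cycle $\theta_Z$ plays the role of $p_\infty$ in \cite{Bo}.

\begin{prop}\label{explicit}
The $p_{2i}$ and the correspondences
\[
p_Z=u_Z\prod_{Z_1\in\Sigma,\ Z_1\subsetneq Z}(1-u_{Z_1})\qquad(Z\in\Sigma)
\]
are orthogonal projectors with sum $1$, and they induce \eqref{kone}. They do not depend on the choice of the $\theta_Z$.
\end{prop}

\begin{proof}
We claim that $\langle\lambda,\lambda\rangle=(-1)^m2^{c-1}$. For $c=0$ this is the classical formula on a smooth quadric. For $c>0$, Proposition \ref{form} shows that $\lambda=[\Pi]$ in $\bar A_z(X)$. The normal bundle of $Z'\times\Pi$ has total Chern class $(1+\xi)^{(N-c)/2}/(1+2\xi)$ on $\Pi$. The coefficient of $\xi^m$ is $(-2)^m2^{-(N-c)/2}$, as claimed.

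The modules $\bar A_z(X,\pi)$ have rank one and degree $0$ for $Z\in\Sigma$, and vanish otherwise. By Theorem \ref{nil}, $(X,\pi)$ is a sum of elementary motives of degree $0$, one for each $Z\in\Sigma$. Proposition \ref{hom} then identifies $\pi\mathcal A\pi$ with the product ring $\Lambda^\Sigma$. By the claim, $u_Z$ has coordinate $1$ at $Z$. Its coordinates at the $Z_1\not\subset Z$ vanish. Hence $p_Z$ is the idempotent of the factor indexed by $Z$.
\end{proof}

\subsection{Absolute Chow--K\"unneth decomposition}

In the rest of this section $k$ is arbitrary, $S$ is projective, $\Lambda=\Q$, and motives are absolute. A \emph{Murre decomposition} of a motive is a decomposition $M=\bigoplus M^i$ with three properties: $M^i$ has cohomology only in degree $i$; $\CH^l(M^i)=0$ unless $l\le i\le2l$; and $\CH^l(M^{2l})_{\hom}=0$. For the motive of a variety, its existence is equivalent to I--III. It is preserved by direct sums and by the twists $(-a)$ with $a\ge0$.

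We use the following standard fact about a summand $M$ of the motive of a smooth projective variety:
\begin{equation}\label{pic}
\CH^0(M)_{\hom}=0,\qquad\text{and}\qquad \CH^1(M)_{\hom}=0\ \text{ if }H^1(M)=0 .
\end{equation}
The second assertion holds because the action of a projector on the Picard variety is determined by its action on $H^1$.

\begin{lem}\label{small}
Let $M$ be a summand of $h(V)$, where $V$ is smooth and projective of dimension $v\le3$. If $v=3$, assume that $H^2(M)$ and $H^4(M)$ consist of Hodge classes. Then $M$ has a Murre decomposition.
\end{lem}

\begin{proof}
Let $i\ne v$. There is a summand $T$ of $h(V)$ that satisfies the conditions imposed above on $M^i$, has a semisimple endomorphism algebra, and has $H^i(T)\supset H^i(M)$. For $i=0,1,2v-1,2v$, take Murre's motive $h^i(V)$ \cite{Mu1}. For $v=3$ and $i=2,4$, Hodge classes are algebraic, and we take the sum of Lefschetz motives given by dual bases of Hodge classes in $H^2(V)$ and $H^4(V)$.

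The natural maps $\alpha:T\to M$ and $\beta:M\to T$ are respectively surjective and injective on $H^i$. By semisimplicity there is $\gamma\in\End T$ with $\gamma(\beta\alpha)\gamma=\gamma$ and $(\beta\alpha)\gamma(\beta\alpha)=\beta\alpha$. Then $\alpha\gamma\beta$ is a projector of $M$ acting as the identity on $H^i(M)$. Its image $M^i$ is isomorphic to a summand of $T$.

Repeat this on the complement for all $i\neq v$. What remains is a summand $M^v$ of $h(V)$ with cohomology only in degree $v$. We have $\CH^l(M^v)=0$ for $l>v$. If $2l\le v$, then $l\le1$, and $\CH^l(M^v)$ injects into $H^{2l}(M^v)$ by \eqref{pic}. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By \eqref{formula} and Lemma \ref{small}, it remains to treat $P=P(S,\eps_S)$ when $d=3$, $N$ is even and $2k\le N$. If $S=\PP^3$ and $D$ is empty, then $\eps_S=1$ because $\PP^3$ is simply connected, and $P=h(\PP^3)$. So we may assume that $S^\circ=S\setminus D$ is affine.

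Lemma \ref{smooth} with $e=1$ shows that $q$ has corank $1$ at each generic point of $D$, and that $\det q$ vanishes there to order one. Hence the local system $L$ on $S^\circ$ defined by $\eps_S$ has monodromy $-1$ around each component of $D$. Let $\mathcal P=\IC_S(L)[-3]$ be the realization of $P$ over $S$. Then $\mathcal H^0(\mathcal P)$ is the extension of $L$ by zero. Moreover $\mathcal H^1(\mathcal P)=0$, since the fibres of $f$ have no odd cohomology. Artin vanishing gives $H^2_c(S^\circ,L)=0$. By the hypercohomology spectral sequence, $H^2(P)$ therefore injects into $H^0(S,\mathcal H^2(\mathcal P))$.

Choose a summand $P(-a)$ of $h(F)$ in \eqref{formula}. We have shown that the Hodge substructure $H^2(P)(-a)\subset H^{2a+2}(F)$ injects into $\prod_sH^{2a+2}(F_s)$. The fibres are paved by affine spaces, so each factor has type $(a+1,a+1)$. Hence $H^2(P)$ consists of Hodge classes. The transpose of the projector defining $P$ also defines a Prym motive, so $P^\vee\simeq P(3)$ by uniqueness. Thus $H^4(P)$ consists of Hodge classes as well, and Lemma \ref{small} applies.
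\end{proof}

\begin{rem}
We do not prove I--III over bases of arbitrary dimension. Already for conic bundles over rational fourfolds, conjecture I would imply the K\"unneth standard conjecture for all threefolds. Indeed, by embedded resolution every threefold is birational to a smooth divisor $V$ in an iterated blow-up $S$ of $\PP^4$. The blow-up of $S\times\PP^1$ along $V\times\{0\}$ is a conic bundle whose motive has $h(V)(-1)$ as a summand. Finally, the K\"unneth conjecture is birationally invariant in dimension $3$.
\end{rem}

\subsection{Independence of the filtration}

A \emph{phantom} is a nonzero motive with zero cohomology. The conjugation used below is standard; compare \cite{Ja}.

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $h(F)=\bigoplus h^i$, with projectors $p_i$, be the decomposition constructed above. Each $h^i$ is a sum of twists of motives $T$ of three kinds: the unit, summands of $h^1$ of curves, and Murre's $h^2(S)$. Their weights are $t=0,1,2$, and $T^\vee(-t)$ is of the same kind as $T$. For $i<i'$, the group $\Hom(h^i,h^{i'})$ is thus a sum of groups $\CH^l(T\otimes T')$ with $2l<t+t'\le4$. These vanish by \eqref{pic}. So $\End h(F)$ is triangular, and it preserves the filtration in IV, which is given by the subgroups $\bigoplus_{i\le2l-\nu}\CH^l(h^i)$.

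Suppose that no $h^i$ has a phantom summand, and let $(p_i')$ be another Chow--K\"unneth decomposition. By triangularity $p_i-p_ip_i'p_i$ is a projector of $h^i$. It is zero in cohomology, hence zero. Therefore $u=\sum p_i'p_i$ is unipotent. Since $p_i'=up_iu^{-1}$, the two filtrations agree, and IV holds. If $h(S)$ is finite-dimensional, then so is $h(F)$, and it has no phantom summand \cite{Ki}. This proves the first assertion.

Now let $k=1$. We show that IV, for $X$ as for $S$, is equivalent to the absence of phantom summands in $h^2(S)$. The odd $h^i$ are finite-dimensional. By \eqref{kone}, each even $h^i$ is a twist of a summand of $\mathbb L^{\oplus r}\oplus h^2(S)$, where $\mathbb L$ is the Lefschetz motive. A phantom summand $\Phi$ of this motive has $\Hom(\mathbb L,\Phi)=\CH^1(\Phi)=0$ by \eqref{pic}, so it is a summand of $h^2(S)$. If $h^2(S)$ has none, the previous paragraph gives IV for $X$, and the same argument gives IV for $S$.

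Conversely, let $\Phi$ be a phantom summand of $h^2(S)$. A nonzero complex motive has a nonzero Chow group \cite[Lemma 1]{GG}, so $\CH^2(\Phi)\neq0$ by \eqref{pic}. Moving $\Phi$ from $h^2$ to $h^4$ gives another Chow--K\"unneth decomposition, of $S$ and also of $X$. It changes the kernel of $p_4$ on $\CH^2$, so IV fails for both.
\end{proof}

\section{Appendix}

We prove Proposition \ref{form}. We keep the notation of Section 2, and we may assume $2k\le N+c$. Write $\bar A_{l,r}=\bar A_z(F_{l,r})$, which is zero for $l<0$, and let $\{t\}$ denote a shift of the degree by $t$.

\subsection{Removing a hyperbolic plane}

The next lemma is a relative form of the decompositions in \cite{Ka,Br}, in which we keep track of the intersection form.

\begin{lem}\label{hyp}
Let $r\ge2$ and $t=c+r-l-1$. There is a graded isomorphism
\[
\bar A_{l,r}\simeq\bar A_{l-1,r-2}\{-t\}\oplus\bar A_{l,r-2}\oplus\bar A_{l-1,r-2}\{t\},
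\]
which commutes with $\sigma$ if $r\ge3$. The form on the left is perfect if and only if the three forms on the right are perfect.
\end{lem}

\begin{proof}
Write $W_r=W_{r-2}\perp(\C u\oplus\C u')$ with $u,u'$ isotropic. Let $\mathbb G_m$ act with weight $1$ on $u$, weight $-1$ on $u'$, and trivially on $K\oplus W_{r-2}$. It acts on the smooth variety $Y=F_{l,r}$ over $S'$. An isotropic subspace cannot contain both $u$ and $u'$, so the fixed locus is the disjoint union of
\[
B_{-1}=\{U\oplus\C u'\}\simeq F_{l-1,r-2},\qquad B_0=F_{l,r-2},\qquad B_1=\{U\oplus\C u\}\simeq F_{l-1,r-2}.
\]
Let $Y_i^+$ be the set of points whose Pl\"ucker vector has lowest weight $i$, and $Y_i^-$ the set where it has highest weight $i$. These are the points whose limit at $0$, respectively at $\infty$, lies in $B_i$. By Bia\l ynicki-Birula's theorem \cite{BB}, the limit maps $Y_i^\pm\to B_i$ are affine space bundles, and $Y_i^+$ meets $Y_i^-$ transversally along $B_i$.

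The normal bundle of $B_0$ is $\Hom(\mathcal U,\C u)\oplus\Hom(\mathcal U,\C u')$, and $B_{\pm1}$ has codimension $t$. Thus the ranks of $(Y_i^+,Y_i^-)$ are $(t,0)$, $(l,l)$ and $(0,t)$ for $i=-1,0,1$.

Let $\Gamma_i^\pm\subset B_i\times_{S'}Y$ be the closure of the graph of the limit map. For $x\in A_z(B_i)$, the class $\Gamma_{i*}^\pm x$ is supported on the closure of $Y_i^\pm$, and restricts on $(Y_i^\pm)_{\bar z}$ to the flat pull-back of $x$. By localization and homotopy invariance, both maps
\[
\Gamma^\pm_*:\bigoplus_iA_z(B_i)\longrightarrow A_z(Y)
\]
are surjective. The map $\Gamma_{i*}^+$ raises the degree by $it$.

On the closure of $Y_i^+$ all Pl\"ucker weights are at least $i$, and on the closure of $Y_{i'}^-$ they are at most $i'$. So these closures are disjoint for $i'<i$, and meet only along $B_i$ for $i'=i$. Hence $\tr\Gamma_{i'}^-\circ\Gamma_i^+$ is zero for $i'<i$, and is the identity for $i'=i$ by transversality. The correspondence $\Theta=\tr\Gamma^-\circ\Gamma^+$ is therefore invertible.

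It follows that $\Gamma^+$ and $\Gamma^-$ induce isomorphisms on $\bar A_z$. The identity $\langle\Gamma^+_*x,\Gamma^-_*y\rangle=\langle\Theta_*x,y\rangle$ gives the assertion on perfectness. If $r\ge3$, we can represent $\sigma$ by a reflection of $W_{r-2}$, which commutes with the whole construction.
\end{proof}

\subsection{Computation of the intersection forms}

If $e=0$, then $c=0$ by Lemma \ref{smooth}(ii). In this case $F_{\bar z}$ is the smooth cellular variety $\OG_S$, the form is the usual intersection form, and Proposition \ref{form} is Poincar\'e duality. From now on $e>0$. Note that $\mu(l,c)$ is strictly increasing for $0\le l\le c$. Thus
\begin{equation}\label{strict}
e\ge\mu(j,c)>\mu(l,c)\qquad\text{for }0\le l<j .
\end{equation}
Fix a closed point $s\in Z'$. For $0\le l\le j$, let $\mathcal N_l$ be the normal bundle of $Z'\times\Gr(l,K)$ in $F_{l,0}$, restricted to $\{s\}\times\Gr(l,K)$. There is an exact sequence
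\begin{equation}\label{normal}
0\to\mathcal N_l\to\nu\otimes\mathcal O\to\Sym^2\mathcal U^*\to0,
\end{equation}
so $\mathcal N_l$ has rank $\dim\Gr(l,K)+e-\mu(l,c)$.

\begin{lem}\label{base}
Let $r\le1$. Then $\bar A_{l,r}=0$ unless $r=0$, $l=j$ and $e=\mu(j,c)$. In that case it is free of rank one and degree $0$. It is generated by $[\Gr(j,K)]$, whose square is $\deg c_{\rm top}(\mathcal N_j)=\pm\delta$, where $\delta$ is the degree of the cone of tensors of rank at most $j$ in $\Sym^2K$.
\end{lem}

\begin{proof}
The reduced fibre of $F_{l,r}$ is $\Gr(l,K)$, so we may assume $0\le l\le j$. Two cycles pair to zero unless their dimensions add up to
\[
\dim F_{l,r}-\dim Z=2\dim\Gr(l,K)+\bigl(e-\mu(l,c)\bigr)+rl .
\]
This is possible only if $e=\mu(l,c)$, $rl=0$ and both cycles have top dimension. By \eqref{strict} and $e>0$, we then have $l=j\ge1$ and $r=0$. The self-intersection formula shows that the square of $[\Gr(j,K)]$ is $\deg c_{\rm top}(\mathcal N_j)$.

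By \eqref{normal}, $\mathcal N_j^*$ is the quotient of $\nu^*\otimes\mathcal O$ by $\Sym^2\mathcal U$. Its top Chern number counts the zeros of the section given by a general vector of $\nu^*$. So it is the degree of the map from the total space of $\Sym^2\mathcal U$ to $\nu^*$. This map is a birational map onto the cone of tensors of rank at most $j$, followed by a linear projection. By Lemma \ref{smooth}(ii), the kernel of the projection meets the cone only at $0$. As the cone has dimension $e$, the degree is $\delta$.
\end{proof}

By Lemmas \ref{hyp} and \ref{base}, $\bar A_z(F)=\bar A_{k,N-c}$ vanishes unless $N-c$ is even and $e=\mu(j,c)$, that is, unless $Z$ is relevant. Assume from now on that $Z$ is relevant, so that $j\ge1$ and $\delta=\delta_Z$. The same lemmas show that the form on a nonzero $\bar A_{l,r}$ is perfect if and only if $\delta_Z$ is invertible. It remains to find the graded module and the action of $\sigma$.

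\begin{lem}\label{sign}
If $N-c\ge2$, then $\bar A_{j,2}$ has rank one and $\sigma$ acts on it as $(-1)^j$.
\end{lem}

\begin{proof}
The rank is one by Lemmas \ref{hyp} and \ref{base}. The fibre of $F_{j,2}$ contains
\[
G=\Gr(j,K\oplus\C u)\qquad\text{and}\qquad\sigma G=\Gr(j,K\oplus\C u'),
\]
whose classes have degree $0$. They meet cleanly along $G_0=\Gr(j,K)$, with excess bundle $\mathcal N_j$. Therefore
\[
\langle G,\sigma G\rangle=\deg c_{\rm top}(\mathcal N_j)\ne0 .
\]

The number $\langle G,G\rangle$ is the top Chern number on $G$ of the normal bundle $\mathcal N$ of $Z'\times G$ in $F_{j,2}$. We compute it by Bott's residue formula \cite{EG} for the action of $\mathbb G_m$. The fixed components of $G$ are $G_0$ and $G_1\simeq\Gr(j-1,K)$. Each contributes the integral of the equivariant Euler class of $\mathcal N$, divided by that of its own normal bundle in $G$.

On $G_1$ the part of weight zero of $\mathcal N$ is $\mathcal N_{j-1}$. Its rank exceeds $\dim G_1$ by \eqref{strict}, so $G_1$ contributes zero. On $G_0$ we have $\mathcal N=\mathcal N_j\oplus\Hom(\mathcal U,\C u')$, and the normal bundle of $G_0$ in $G$ is $\Hom(\mathcal U,\C u)$. The last two bundles have rank $j$ and opposite weights. Since $c_{\rm top}(\mathcal N_j)$ already has top degree on $G_0$, only the leading terms of their Euler classes matter. Hence
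\[
\langle G,G\rangle=(-1)^j\deg c_{\rm top}(\mathcal N_j).
\]
Comparing the two numbers proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{form}]
Let $H_{l,r}=H^*(\OG(l,r),\Lambda)$, with $H^{2i}$ in degree $2i-\dim\OG(l,r)$, and put $H_{l,r}=0$ for $l<0$. We show by induction on the even integer $r$ that
\[
\bar A_{l,r}\simeq H_{l-j,r}\qquad\text{for all }l\le k,
\]
with $\sigma$ corresponding to $(-1)^j\sigma$ when $r>0$.

For $r=0$ this is Lemma \ref{base}. For $r=2$, both sides vanish unless $l=j$ or $l=j+1$. The case $l=j$ is Lemma \ref{sign}. If $l=j+1$, then $j=c$, and $\bar A_{l,2}$ has rank two and degree $0$ by Lemma \ref{hyp}. The fibre consists of the two points $K\oplus\C u$ and $K\oplus\C u'$, which are exchanged by $\sigma$. So both sides are the regular representation of $\mathbb Z/2$, which is unchanged by the sign twist.

Let $r\ge4$. The proof of Lemma \ref{hyp}, applied over a point with $K=0$, gives a $\sigma$-equivariant isomorphism
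\[
H_{l-j,r}\simeq H_{l-j-1,r-2}\{-t'\}\oplus H_{l-j,r-2}\oplus H_{l-j-1,r-2}\{t'\},\qquad t'=j+r-l-1 .
\]
Compare it with the decomposition of $\bar A_{l,r}$ in Lemma \ref{hyp}. If $l\le j$, the outer terms vanish in both. If $l>j$, then $j=c$ and $t'=t$. In either case the induction hypothesis identifies the two decompositions term by term. Taking $l=k$ and $r=N-c$ completes the proof.
\end{proof}

\end{document}
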